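\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\FF}{\mathbb F}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\n}{\mathfrak n}
\newcommand{\el}{\mathfrak l}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\begin{document}
\title{Counting Drinfeld modules with small Galois image}
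\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
  Let $\phi$ be the Drinfeld module $T+a_1\tau+\dots+a_r\tau^r$ of rank
  $r\ge3$ over $\FF_q(T)$, where the $a_i\in A=\FF_q[T]$ have degree less
  than $d$. For odd $q$, Ray \cite{Ray} proved that the adelic Galois image
  of almost every such $\phi$ contains $\SL_r(\widehat A)$. We prove this
  for every $q$, and we count the exceptions. Up to a power saving error
  term their number is $c\,q^{(r-1)d}$, with an explicit constant $c$.
  Almost all of them admit a rational isogeny of degree $q$.
\end{abstract}

\section{Introduction}
Let $q$ be a power of the prime $p$, set $A=\FF_q[T]$ and $F=\FF_q(T)$, and
fix $r\ge3$. A tuple $a=(a_1,\dots,a_r)\in A^r$ with $a_r\ne0$ defines a
Drinfeld module $\phi$ by
\[
  \phi_T=T+a_1\tau+\dots+a_r\tau^r,\qquad\tau(X)=X^q.
\]
For monic $\n\in A$, the roots of $\phi_\n(X)$ form a free $A/\n$-module
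$\phi[\n]$ of rank $r$. Let $G_\n\le\GL_r(A/\n)$ be the Galois group of
$\phi_\n(X)$ over $F$, and let $G\le\GL_r(\widehat A)$ be the inverse limit
of these groups. We call $a$ \emph{maximal} if $G\ge\SL_r(\widehat A)$.

By Pink and R\"utsche \cite{PR}, $G$ is open unless $\phi$ has extra
endomorphisms. In rank $2$, Zywina \cite{Zyw} showed that $G$ contains the
commutator subgroup of $\GL_2(\widehat A)$ for a set of tuples of density
$1$. Chen \cite{Chen} found examples with $G=\GL_r(\widehat A)$ for prime
$r$ and certain $q$. Recently Ray \cite{Ray} proved that the maximal tuples
have density $1$ if $r\ge3$ and $q$ is odd. We remove the condition on $q$
and obtain an asymptotic formula for the number of exceptions.

Write $\abs b=q^{\deg b}$ and $H=q^d$, and let $\B$ be the set of tuples with
$a_r\ne0$ and $\abs{a_i}<H$ for all $i$. So $\abs\B\sim H^r$.
\begin{theorem}\label{t:main}
  Let $q$ be a prime power and $r\ge3$. Set
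  \[
    z=q^{-(q+q^2+\dots+q^{r-1})},\qquad
    c_{q,r}=q(q-1)\frac{1+qz-qz^2}{1-qz}.
  \]
  There is $\delta>0$ such that the number of $a\in\B$ which are not maximal
  is $c_{q,r}H^{r-1}+O(H^{r-1-\delta})$.
\end{theorem}
This is an analogue of Grant's formula \cite{Grant} for the number of
elliptic curves over $\mathbb Q$ with an exceptional prime.

The determinant of the Galois action on $\phi[\n]$ is the action on the
$\n$-torsion of the rank $1$ module $T+(-1)^{r-1}a_r\tau$, see
\cite[Section 3.7]{Pap}. By Gekeler \cite{Gek}, the index of the adelic image
of the latter divides $\gcd(\deg a_r-1,q-1)$. Considering the tuples with
$q-1\mid\deg a_r$ gives the following, which for odd $q$ is in essence
contained in \cite{Ray}.
\begin{corollary}
  For all $q$ and all $r\ge3$, the index of $G$ in $\GL_r(\widehat A)$
  divides $q-1$ for all but $O(H^{r-1})$ tuples in $\B$. The tuples with
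  $G=\GL_r(\widehat A)$ have positive lower density, and density $1$ if $q=2$.
\end{corollary}

Throughout, $d$ is large and $a\in\B$. Implied constants may depend on $q$,
$r$ and on the positive parameters $\eps$, $\eta$. Primes of $A$ are monic.
We say that $a$ is \emph{full} at $\n$ if $G_\n\ge\SL_r(A/\n)$. A \emph{Tate
prime} of $a$ is a prime which divides $a_r$ but not $a_{r-1}$. Let $a^*$ be
the product of the Tate primes whose square does not divide $a_r$. Let
$\R\subseteq\B$ be the set of tuples for which some $\phi[T-c]$, $c\in\FF_q$,
contains a Galois invariant line. The theorem rests on four propositions.
\begin{proposition}\label{p:tate}
  Let $\el\nmid\n$ be a Tate prime and $m=v_\el(a_r)$. Suppose that
  $m^2<\abs\p$ and that $G_\p$ is irreducible for each prime $\p\mid\n$. Then
  $a$ is full at $\n$.
\end{proposition}
\begin{proposition}\label{p:pencil}
  There is a constant $C=C(q,r)$ with the following property. Given $\n$ and
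  $a_2,\dots,a_r$, there are $O((d\abs\n)^CH^{1/5})$ values of $a_1$ such that
  $a\in\B$ is not full at $\n$.
\end{proposition}
\begin{proposition}\label{p:isogeny}
  \begin{itemize}
  \item[(a)] We have $\abs\R=c_{q,r}H^{r-1}+O(H^{r-3/2})$.
  \item[(b)] For some $\delta>0$ there are $O(H^{r-1-\delta})$ tuples
    $a\notin\R$ such that $\abs{a^*}>H^{1/10}$ and $G_\p$ is reducible for
    some prime $\p$ with $\abs\p\le H^{1/20}$.
  \end{itemize}
\end{proposition}
\begin{proposition}\label{p:large}
  Let $\eta>0$ and let $d$ be large in terms of $q$, $r$, $\eta$. Let $a$ be
  full at $T^2$, and let $\p$, $\q$ be primes, possibly equal, with
  $\abs\p=\abs\q>H^\eta$. Suppose that $a$ has a Tate prime, or that neither
  $\p$ nor $\q$ divides $\gcd(a_1,a_r)$. Then $a$ is full at $\p\q$.
\end{proposition}
Two elementary lemmas are needed to combine these. A \emph{test level} is a
product of two primes of the same degree, possibly equal.
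\begin{lemma}\label{l:test}
  If $a$ is full at all test levels, then $a$ is maximal.
\end{lemma}
\begin{proof}
  As $r\ge3$, the groups $\SL_r(A/\n)$ are perfect. So the closed commutator
  subgroup $G'\le\SL_r(\widehat A)$ of $G$ maps onto $\SL_r(A/\n)$ for all
  test levels $\n$. Since $\mathfrak{sl}_r(A/\p)$ is spanned by its brackets,
  taking iterated commutators shows that $G'$ maps onto each $\SL_r(A_\p)$.
  The only simple quotient of this group is $\PSL_r(A/\p)$, and it determines
  $\abs\p$. By Goursat's Lemma, $G'$ maps onto
  $\SL_r(A_\p)\times\SL_r(A_\q)$ for all $\p\ne\q$. A subgroup of a finite
  product of perfect groups which maps onto all pairs of factors is the whole
  product \cite[Lemma 5.2.2]{Rib}.
\end{proof}
\begin{lemma}\label{l:pairs}
  Among the pairs $(a_{r-1},a_r)$ there are $O(H^{1+\eps})$ without a Tate
  prime, and $O(H^{(3+\beta)/2+\eps})$ with $\abs{a^*}\le H^\beta$, where
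  $0\le\beta\le1$.
\end{lemma}
\begin{proof}
  There are less than $H$ pairs with $a_{r-1}=0$. Fix $a_{r-1}\ne0$ and write
  $a_r=a^*bc$, where $b$ is monic and squarefull and all primes dividing $c$
  divide $a_{r-1}$. The number of such $c$ with $\abs c<H$ is
  $\ll H^{\eps/2}\prod_{\el\mid a_{r-1}}(1-\abs\el^{-\eps/2})^{-1}\ll H^\eps$.
  The number of pairs $(a^*,b)$ is
  $\ll\sum_{\abs{a^*}\le H^\beta}(H/\abs{a^*})^{1/2}\ll H^{(1+\beta)/2}$.
\end{proof}
Granting the propositions, we now prove Theorem \ref{t:main}. No tuple in $\R$
is maximal. So by Proposition \ref{p:isogeny}(a) it suffices to bound the number
of non-maximal $a\notin\R$. Fix a small $\eta\in(0,1/20)$, and call a test
level $\n$ small if $\abs\n\le H^{2\eta}$.

Suppose first that $a$ is not full at some small test level $\n$. By Lemma
\ref{l:pairs} and Proposition \ref{p:pencil}, the number of such tuples with
$\abs{a^*}\le H^{1/10}$ is
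\[
  \ll H^{r-3}\cdot H^{31/20+\eps}\cdot H^{2\eta}(dH^{2\eta})^CH^{1/5}
  \ll H^{r-6/5},
\]
provided that $\eta$ and $\eps$ are small enough. If $\abs{a^*}>H^{1/10}$,
then some prime factor of the squarefree polynomial $a^*$ does not divide
$\n$. By Proposition \ref{p:tate}, $G_\p$ is reducible for a prime $\p\mid\n$.
These tuples are counted in Proposition \ref{p:isogeny}(b).

Now suppose that $a$ is full at all small test levels, in particular at $T^2$.
By Lemma \ref{l:test} and Proposition \ref{p:large}, $a$ has no Tate prime,
and $a_1$ is divisible by a prime $\p\mid a_r$ with $\abs\p>H^\eta$. The
number of these tuples is $\ll H^{r-3}\cdot H^{1+\eps}\cdot dH^{1-\eta}$,
which finishes the proof.

\section{Proof of Proposition \ref{p:tate}}
Let $K$ be a field containing $\FF_q$ with a real valuation $v$, extended to
an algebraic closure, and let $\abs\cdot$ be a corresponding absolute value.
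For $f=\sum f_i\tau^i\in K\{\tau\}$ set $\norm f=\max_i\abs{f_i}$ and
$\nu_f(\xi)=\min_i(v(f_i)+q^i\xi)$. The function $\nu_f$ is dual to the Newton
polygon of $f(X)$, so its corners are the valuations of the nonzero roots. The
usual proof of Gauss's Lemma gives
\begin{equation}\label{e:gauss}
  \nu_{gf}=\nu_g\circ\nu_f,\qquad\text{in particular}\qquad
  \norm{gf}=\max_j\abs{g_j}\cdot\norm f^{q^j}.
\end{equation}
Every torsion point $x$ of a Drinfeld module $\phi$ over $K$ satisfies
\begin{equation}\label{e:escape}
  \abs x\le\max(1,\norm{\phi_T})/\abs{a_r}.
\end{equation}
For otherwise $\abs{\phi_T(x)}=\abs{a_rx^{q^r}}>\abs x$, and the orbit of $x$
under $\phi_T$ is infinite.

If $K$ is complete with value group $\mathbb Z$ and perfect residue field, we
denote its wild inertia group by $P$. For separable $x\ne0$ and $g\in P$ we
have $v(gx-x)>v(x)$, and the length of the $P$-orbit of $x$ is divisible by
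the $p$-part of the denominator of $v(x)$.

For a direct summand $W$ of a module $V$, let $U(W)$ be the group of
automorphisms of $V$ which are trivial on $W$ and on $V/W$.

The next lemma reads off a large $p$-subgroup of the Galois group of a
linearized polynomial from Hensel's Lemma and one segment of a Newton polygon.
This technique is used by M\"uller \cite[Lemma 3, Remark 4]{Mue} for the
polynomials $L(X)/X-t$. For Drinfeld modules, such subgroups are obtained from
Tate uniformization in \cite{Zyw,Chen}.
\begin{lemma}\label{l:newton}
  Let $\el\nmid\n$ be a Tate prime, $v$ an extension of $v_\el$, and
  $m=v(a_r)$. Then $W=\{x\in\phi[\n]: v(x)\ge0\}$ is a free direct summand of
  rank $r-1$, and $G_\n$ contains a subgroup of $U(W)$ of index at most $m$.
\end{lemma}
\begin{proof}
  The reduction of $\phi$ modulo $\el$ has rank $r-1$, and $v(\n)=0$. By
  Hensel's Lemma $W$ maps isomorphically onto the $\n$-torsion of the
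  reduction. So $W$ is free of rank $r-1$, hence a direct summand, and $P$
  acts trivially on it.

  Let $n=\deg\n$. For $\xi<0$ we have
  $\nu_{\phi_T}(\xi)=\min(q^{r-1}\xi,\,m+q^r\xi)<\xi$. By \eqref{e:gauss}, the
  function $\nu_{\phi_\n}$ agrees for $\xi<0$ with the $n$-th iterate of
  $\nu_{\phi_T}$. Its largest negative corner is therefore
  \[
    \xi_0=-\frac m{(q-1)\abs\n^{r-1}}.
  \]
  Choose $x\in\phi[\n]$ with $v(x)=\xi_0$. If $b\ne0$ and $\deg b<n$, then
  $v(\phi_b(x))=q^{(r-1)\deg b}\xi_0<0$. So $x$ generates $\phi[\n]/W$. For
  $g\in P$ we have $v(gx-x)>\xi_0$, hence $gx-x\in W$. Thus $P$ maps into
  $U(W)$, a group of order $\abs\n^{r-1}$. The $P$-orbit of $x$ has length at
  least $\abs\n^{r-1}/m$, and the claim follows.
\end{proof}
Proposition \ref{p:tate} follows from this and the next lemma.
\begin{lemma}\label{l:group}
  Let $V$ be free of rank $r$ over $A/\n$, and let $W$ be a free direct
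  summand of rank $1$ or $r-1$. Suppose that $\Gamma\le\GL(V)$ contains a
  subgroup of $U(W)$ of index at most $m$, and that for each prime $\p\mid\n$
  \begin{itemize}
  \item[(i)] $m^2<\abs\p$, and
  \item[(ii)] $\Gamma$ is irreducible on $V/\p V$.
  \end{itemize}
  Then $\Gamma\ge\SL(V)$.
\end{lemma}
\begin{proof}
  Passing to the dual if necessary, let $W$ be the kernel of a linear form
  $\ell$. The group $U(W)$ is the product of its $\p$-components, and $\Gamma$
  meets each of them in a subgroup of index at most $m$. We only use conjugates
  of these subgroups, so we may assume that $\n$ is a power of $\p$. Set
  $S=A/\n$.

  By (ii), some $\Gamma$-conjugates $\ell_1,\dots,\ell_r$ of $\ell$ form a
  basis of the dual of $V$. In these coordinates $U(\ker\ell_j)$ contains the
  elementary matrices $1+cE_{ij}$, $i\ne j$. So the additive group
  $B_{ij}=\{c\in S:1+cE_{ij}\in\Gamma\}$ has index at most $m$ in $S$.
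  Commutators show that $B_{ij}B_{jk}\subseteq B_{ik}$ for distinct $i,j,k$.

  Suppose that a nontrivial additive character $\chi$ of $S$ is trivial on
  $B_{ik}$. The pairing $\chi(bb')$ is nondegenerate on a quotient ring
  $\bar S\ne0$ of $S$, and the images of $B_{ij}$ and $B_{jk}$ are orthogonal.
  Hence $\abs{\bar S}^2/m^2\le\abs{\bar S}$, contrary to (i). So $\Gamma$
  contains all elementary matrices.
\end{proof}

\section{Proof of Proposition \ref{p:pencil}}
We recall Tate uniformization \cite[Proposition 7.2]{Dri}. Let $K$ be complete
and discretely valued. Let $\phi$ be a Drinfeld module over $K$ with integral
coefficients whose reduction has rank $r'\ge1$. Then there is a module $\psi$
of rank $r'$ with integral coefficients and the same reduction, and a discrete
Galois stable lattice $\Lambda\subset\psi(K^{\mathrm{sep}})$ of rank $r-r'$,
such that $e(X)=X\prod_{0\ne\lambda\in\Lambda}(1-X/\lambda)$ satisfies
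$e\psi_b=\phi_be$ for all $b\in A$. The nonzero elements of $\Lambda$ have
negative valuation. We get an exact sequence of Galois modules
\begin{equation}\label{e:tate}
  0\to\psi[\n]\to\phi[\n]\to\Lambda/\n\Lambda\to0,
\end{equation}
where the first map is $e$, and the second sends $e(y)$ to $\psi_\n(y)$.

Fix $a_2,\dots,a_r$, let $t$ be a variable, and define $\Phi$ over $F(t)$ by
\[
  \Phi_T=T+t\tau+a_2\tau^2+\dots+a_r\tau^r.
\]
The leading coefficient and the derivative of $\Phi_\n(X)$ are in $F^*$. So
its splitting field is unramified over the affine $t$-line.
\begin{lemma}\label{l:pencil}
  The Galois group of $\Phi_\n(X)$ over $\bar F(t)$ contains $\SL_r(A/\n)$.
\end{lemma}
\begin{proof}
  Let $s^{q-1}=t$ and $K=\bar F((1/s))$, with $v(s)=-1$. We write $x\sim y$ if
  $v(x-y)>v(x)$. Over $K$, the module $\Phi$ is isomorphic to
  $\tilde\Phi=s\Phi s^{-1}$, and
  \[
    \tilde\Phi_T(X)=TX+X^q+\sum_{i=2}^ra_is^{1-q^i}X^{q^i}.
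  \]
  Set $\rho=-(q^r-1)/(q^{r-1}-1)$. The Newton polygon has the vertices
  $(1,0)$, $(q,0)$, $(q^r,q^r-1)$, and the other terms lie strictly above it.
  So the non-integral roots $x$ have valuation $\rho/q$ and satisfy
  $x^{q^r-q}\sim-s^{q^r-1}/a_r$. Choose roots $x_1,\dots,x_{r-1}$ which are
  $\FF_q$-independent modulo the integral roots. The residues of the $x_j/x_1$
  then form a basis of $\FF_{q^{r-1}}$ over $\FF_q$.

  Let $\psi$, $\Lambda$, $e$ belong to $\tilde\Phi$. Then
  $\psi_T=T+w^{q-1}\tau$ with $w\in K$ and $w\sim1$. So multiplication by $w$
  maps $\psi$ isomorphically to the Carlitz module $C_T=T+\tau$. Let $\rho'$ be
  the largest valuation of a nonzero element of $\Lambda$. The map $e$ is a
  bijection of the disc $v>\rho'$, and $e(y)\sim y$ there. If
  $\psi_T(y)\in\Lambda$ has valuation $\rho'$, then $e(y)$ is a root of
  $\tilde\Phi_T$ of valuation $\rho'/q$. Hence $\rho'=\rho$, and the elements
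  $\lambda_j=\psi_T(e^{-1}(x_j))$ of $\Lambda$ satisfy $\lambda_j\sim x_j^q$.
  They lie in the finite $\FF_q$-space
  $\Lambda_0=\{\lambda\in\Lambda:v(\lambda)\ge\rho\}$. The group $P$ fixes
  $\Lambda_0$ pointwise, because $v(g\lambda-\lambda)>\rho$ for $g\in P$.

  Choose $y_j$ with $\psi_\n(y_j)=\lambda_j$. We claim that the homomorphism
  \[
    P\to C[\n]^{r-1},\qquad g\mapsto(w(gy_j-y_j))_j,
  \]
  is onto. If not, there are additive maps $\chi_j:C[\n]\to\FF_p$, not all
  zero, with $\sum_j\chi_j(w(gy_j-y_j))=0$ for all $g\in P$. Set $E=F(C[\n])$.
  If $\chi_j\ne0$, let $h_j\in E[X]$ be the multiple of
  $\prod_{u\in\ker\chi_j}(X-u)$ which agrees with $\chi_j$ on $C[\n]$.
  Comparing roots gives $h_j^p-h_j=\beta_jC_\n$ with $\beta_j\in E^*$. If
  $\chi_j=0$, set $h_j=\beta_j=0$. Then $y=\sum_jh_j(wy_j)$ is fixed by $P$, and
  \[
    y^p-y=w\sum_j\beta_j\lambda_j.
  \]
  The constant field of $E$ is $\FF_q$ \cite[Chapter 12]{Ros}. So the residues
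  of the $\lambda_j/\lambda_1$ are linearly independent over $E$, and the right
  hand side has valuation $\rho$. Thus $p$ divides the denominator of
  $v(y)=\rho/p$, which is impossible as $P$ fixes $y$.

  Set $V=\tilde\Phi[\n]$ and $W=e(\psi[\n])$. Then $W$ is free of rank $1$ and
  fixed pointwise by $P$. By the claim, $P$ translates the $r-1$ elements
  $e(y_j)$ independently by arbitrary elements of $W$. It follows that they
  form a basis of $V/W$ and that $P$ induces $U(W)$.

  By Lemma \ref{l:group} it remains to prove irreducibility when $\n$ is a
  prime. Let $V'\ne0$ be invariant under the Galois group over $\bar F(t)$.
  Being invariant under $U(W)$, it contains $W$. So the action on $V/V'$ is
  tame at $t=\infty$ and unramified elsewhere, hence trivial. Let $\gamma$
  generate the cyclic group which $\Gal(K^{\mathrm{sep}}/K)$ induces on
  $\Lambda_0$. As $r\ge3$, we have $\rho\notin\mathbb Z$, so
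  $\Lambda_0\cap K=0$ and $\gamma-1$ is bijective on $\Lambda_0$. Therefore
  the image of $\Lambda_0$ in $V/V'$ via \eqref{e:tate} is zero. But this image
  generates $V/V'$.
\end{proof}
We combine this with the following two results.
\begin{itemize}
\item Let $R\in A[t,Y]$ be irreducible, of degree $k$ in $Y$, and of degree at
  most $D$ in each of $T$, $t$, $Y$. Then $R(a_1,Y)$ has a root in $A$ for
  $O(D^{35}H^{1/k})$ elements $a_1\in A$ with $\abs{a_1}\le H$
  \cite[Theorem 1.2]{PS}.
\item A group of order $N$ has $O(N^{3/2})$ maximal subgroups \cite{LPS}.
\end{itemize}
The resolvent argument is as in \cite{CD}. Let $\Gamma$ be the Galois group of
$\Phi_\n(X)$ over $F(t)$, and $N=\abs\Gamma\le\abs\n^{r^2}$. The group $G_\n$ of
the specialization $t=a_1$ is a decomposition group in $\Gamma$. We have
$\det G_\n=\det\Gamma$, since the determinant depends only on $a_r$. Suppose
that $a$ is not full at $\n$. By Lemma \ref{l:pencil}, $G_\n$ lies in a maximal
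subgroup $\Delta$ of $\Gamma$ with $\Delta\cdot\SL_r(A/\n)=\Gamma$. A perfect
group has no proper subgroup of index less than $5$, so $k=[\Gamma:\Delta]\ge5$.

Let $x_1,\dots,x_r$ be a basis of $\Phi[\n]$. By \eqref{e:escape}, the $a_rx_i$
are integral over $A[t]$. They have degree at most $d$ with respect to any
extension of the total degree in $T$ and $t$. Choose $c_i\in A$ such that
$\theta=\sum c_ia_rx_i$ has $N$ distinct conjugates. Then choose $c\in A$ such
that $\theta_\Delta=\prod_{g\in\Delta}(c-g\theta)$ has $k$ distinct conjugates.
Each choice has to avoid the zeros of a nonzero polynomial of degree at most
$N$, so we may assume that $\deg c_i,\deg c\le\log_qN$. The minimal polynomial
$R\in A[t,Y]$ of $\theta_\Delta$ has degree $k$ in $Y$, and degree at most
$N(d+\log_qN)$ in $T$ and $t$. As $G_\n$ fixes $\theta_\Delta$, the polynomial
$R(a_1,Y)$ has a root in $A$. Summing the first result over all $\Delta$ proves
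Proposition \ref{p:pencil}.

\section{Proof of Proposition \ref{p:isogeny}}
In this section $\abs\cdot$ and $\norm\cdot$ refer to the place $\infty$ of
$F$. Call $f\in A\{\tau\}$ primitive if its coefficients have no common factor.
For such $f$, \eqref{e:gauss} shows that $g\in F\{\tau\}$ and $gf\in A\{\tau\}$
imply $g\in A\{\tau\}$. We also use the following observation.
\begin{itemize}
\item[($*$)] Given $\FF_q$-independent $x_1,x_2\in\bar F$ and the values
  $\phi_T(x_1)$, $\phi_T(x_2)$, there are at most $H^{r-2}$ possibilities for
  $a$.
\end{itemize}
Indeed, $a_3,\dots,a_r$ then determine $a_1$ and $a_2$ by a linear system with
determinant $(x_1x_2^q-x_2x_1^q)^q\ne0$.

We begin with (a). An invariant line in $\phi[T-c]$ is the kernel of a unique
primitive $f=u\tau-w$ with $u$ monic. This means that $\phi_{T-c}=gf$ with
$g=\sum_{j<r}g_j\tau^j\in A\{\tau\}$ and $g_{r-1}\ne0$. In particular
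$g_0w=c-T$, so $w$ divides $T-c$ and determines $g_0$. Let $\norm f=q^k$. By
\eqref{e:gauss}, we have $a\in\B$ if and only if $\deg g_j<d-q^jk$ for all $j$.
So the pair $(c,f)$ belongs to no tuple if $k\ge d/q^{r-1}$, and otherwise to
\[
  H^{r-1}z^k+O(H^{r-2}q^{-qk})
\]
tuples. For fixed $c$ we distinguish the cases $w\in\FF_q^*$ and
$w\in\FF_q^*\cdot(T-c)$. In the second case $u$ is prime to $T-c$. We obtain
\[
  \sum_fz^k=(q-1)\Bigl(\sum_{k\ge0}q^kz^k+z+\sum_{k\ge1}(q^k-q^{k-1})z^k\Bigr)
  =\frac{c_{q,r}}q.
\]
The terms with $k\ge d/q^{r-1}$ contribute $O(H^{-1})$ to this sum. Finally,
only $O(H^{1/4})$ pairs $(c,f)$ occur, and by ($*$) two distinct pairs belong
to at most $H^{r-2}$ common tuples. This proves (a).

Part (b) requires two lemmas.
\begin{lemma}\label{l:isogeny}
  Let $V'$ be a proper nonzero $G_\p$-invariant $A$-submodule of $\phi[\p]$.
  Let $f=\sum_{j=0}^nf_j\tau^j$ be primitive with kernel $V'$, where
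  $q^n=\abs{V'}$. Let $b$ be the product of the Tate primes $\el\ne\p$ with
  $v_\el(a_r)<\abs\p$. Then
  \[
    f_0\mid\p,\quad f_n\mid(a_r/b)^{q^n},\quad\norm f\le(H/\abs b)^{q^n},\quad
    q^n\deg b\ll d+\deg\p.
  \]
\end{lemma}
\begin{proof}
  We have $\phi_\p=gf$ and $f\phi_T=\phi'_Tf$ with $g\in A\{\tau\}$ and
  $\phi'_T=\sum_{i=0}^ra'_i\tau^i\in A\{\tau\}$. Hence $f_0\mid\p$ and
  $a_r^{q^n}=a'_rf_n^{q^r-1}$.

  Let $\el\mid b$ and let $W$ be as in Lemma \ref{l:newton}. If $V'$ contained
  some $x\notin W$, then $V'\cap W$ would have index less than $\abs\p$ in $W$,
  so $V'=\phi[\p]$. Thus $V'\subseteq W$ and $\el\nmid f_n$. This yields
  $f_n\mid(a_r/b)^{q^n}$ and $b^{q^n}\mid a'_r$. By \eqref{e:escape} the roots of
  $f$ satisfy $\abs x\le H/\abs{a_r}$, which gives the bound for $\norm f$.

  If $\abs y\le1/H$, then $\abs{\phi_T(y)}=q\abs y$. So the nonzero roots of
  $\phi_\p$ satisfy $\abs x>1/(\abs\p H)$. From $f(X)=f_0X\prod_{x\ne0}(1-X/x)$
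  we get $\deg f_j\ll d+\deg\p$ for $j\le r$. Comparing successively the
  coefficients of $\tau,\dots,\tau^r$ in $f\phi_T=\phi'_Tf$ shows that
  $\deg a'_r\ll d+\deg\p$.
\end{proof}
\begin{lemma}\label{l:units}
  Given $\p$ and $a_2,\dots,a_r$, there are $O_\p(H^\eps)$ values of $a_1$ such
  that $G_\p$ is reducible.
\end{lemma}
\begin{proof}
  Fix $k$ with $0<k<r$. For a subspace $Y$ of $V=\Phi[\p]$ let $\Pi(Y)$ be the
  product of its nonzero elements. We claim that $\Pi(Y)\notin\bar F$ if
  $\dim Y=k$. Otherwise, by Lemma \ref{l:pencil}, $\Pi(Y)\in\bar F^*$ for all $Y$
  of dimension $k$. Let $W\subset V$ correspond to the line $W$ in the proof of
  that lemma. Its nonzero elements have positive valuation at $t=\infty$, since
  they become units after multiplication by $s$. The product of the $\Pi(Y)$
  with $Y\supseteq W$ has the form $\Pi(W)^\alpha\Pi(V)^\beta$, where $\alpha>0$
  because $k<r$. As $\Pi(V)\in F^*$, this is a contradiction.

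  So for each $y\in F$ the product $\prod_{\dim Y=k}(\Pi(Y)-y)$ is a nonzero
  element of $F[t]$. Its degree is $O_\p(1)$ by \eqref{e:escape}. If $G_\p$ has
  an invariant subspace of dimension $k$, then $a_1$ is a root of this
  polynomial for $y=\pm f_0/f_n$, with $f$ as in Lemma \ref{l:isogeny}. As
  $f_0\mid\p$ and $f_n\mid a_r^{q^n}$, the divisor bound leaves $O_\p(H^\eps)$
  values for $y$.
\end{proof}
Now let $a$ and $\p$ be as in (b), and apply Lemma \ref{l:isogeny}. We have
$\abs b\ge\abs{a^*}/\abs\p>H^{1/20}$, so $\abs\p\le q^n\ll1$. Thus we may fix
$\p$ and $n$. Note that $n\ge2$, because $a\notin\R$. Choose $\beta>0$ with
$\beta(n+1)q^n\le1/2$.

If $\abs{a^*}>H^{1-\beta}$, then $\norm f\ll H^{\beta q^n}$, so there are
$O(H^{1/2})$ possibilities for $f$. Since $\phi_T$ maps $\ker f$ into itself,
($*$) shows that each $f$ belongs to $O(H^{r-2})$ tuples. On the other hand,
by Lemmas \ref{l:pairs} and \ref{l:units} the number of tuples with
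$\abs{a^*}\le H^{1-\beta}$ and reducible $G_\p$ is
$\ll H^{r-3}\cdot H^{2-\beta/2+\eps}\cdot H^\eps$. This proves (b).

\section{Proof of Proposition \ref{p:large}}
Let $\el\nmid a_r$ be a prime. There is a polynomial
$X^r+c_1X^{r-1}+\dots+c_r\in A[X]$, all of whose roots have absolute value
$\abs\el^{1/r}$ at $\infty$, with the following property. For each $\n$ prime to
$\el$, the module $\phi[\n]$ is unramified at $\el$, and this polynomial reduces
to the characteristic polynomial of Frobenius on it \cite[Chapters 4 and 6]{Pap}.
In particular $\deg c_i\le\deg\el$.
\begin{lemma}\label{l:cheb}
  Let $L\subseteq F(\phi[\n])$ be Galois over $F$ of degree $O(1)$. Then each
  element of $\Gal(L/F)$ is a Frobenius element at a prime $\el\nmid a_r\n$ with
  $\deg\el\ll\log(d\deg\n)$.
\end{lemma}
\begin{proof}
  Write $\n=T^n+\sum_{j<n}u_jT^j$. Let $v$ be a place of $F$ with valuation ring
  $\mathcal O$. Set $b=a_r$ if $v$ is finite, and $b=T^{-d}$ if $v=\infty$. Take
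  variables $y_0,\dots,y_{n-1}$, put $y_n=-\sum u_jy_j$, and consider
  \[
    h_j=b^{q^r}a_r^{-1}\bigl(\phi_T(y_j/b)-y_{j+1}/b\bigr),\qquad0\le j<n.
  \]
  These polynomials have coefficients in $\mathcal O$, and $h_j-y_j^{q^r}$ has
  degree less than $q^r$. So $S=\mathcal O[y_0,\dots,y_{n-1}]/(h_0,\dots,h_{n-1})$
  is a finite free complete intersection. Its generic fibre is $F[X]/(\phi_\n(X))$,
  and its Jacobian determinant is $J=(b^{q^r-1}/a_r)^n\,\n$. The dual of $S$ under
  the trace form is $J^{-1}S$ \cite[Appendix]{MR}. Hence for $x\in\phi[\n]$ the
  different of $F(x)/F$ divides $J$ above $v$. The field $F(\phi[\n])$ is a
  compositum of $r$ such fields, so its different divides $J^r$ above $v$.

  Summing over $v$, we see that $L$ has genus $O(dn)$. By the effective Chebotarev
  theorem \cite[Proposition 6.4.8]{FJ}, for all $k$ in a suitable residue class
  modulo $[L:F]$, the number of primes of degree $k$ with the given Frobenius
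  class is at least $q^k/(k[L:F])-O(dn\,q^{k/2})$. This exceeds $d+n$ for some
  such $k\ll\log(dn)$.
\end{proof}
\begin{lemma}\label{l:stable}
  Let $d$ be large and $a$ be full at $T^2$. Let $\p$ be a prime with
  $\abs\p>H^\eta$ which does not divide all the $a_i$. Then $a$ is full at $\p^2$.
  Furthermore, some Galois element is not scalar on $\phi[\p]$ and is trivial on
  $\phi[\q]$ for all primes $\q\ne\p$.
\end{lemma}
\begin{proof}
  Set $\kappa=A/\p$, $Q=\abs\p$, $V=\phi[\p]$ and $M=q^{r!}-1$. The Galois action
  on a discrete lattice of rank at most $r$ has finite image. The eigenvalues of
  an element of this image lie in $\FF_{q^{r!}}$, so its $M$-th power is unipotent.

  \emph{Step 1: inertia at $\p$.} Let $h\ge1$ be the height of the reduction of
  $\phi$ modulo $\p$. The elements of $V$ with positive valuation form a subspace
  $V^0$ of dimension $h$. Its nonzero elements are the roots of an Eisenstein
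  polynomial of degree $Q^h-1$. So the inertia group acts on $V^0$ through a
  cyclic group which is regular on $V^0\setminus\{0\}$. This is the multiplicative
  group of a field $E\subseteq\End_\kappa(V^0)$ of degree $h$ over $\kappa$. By
  \eqref{e:tate}, the $M$-th power of an inertia element is unipotent on $V/V^0$
  and on all $\phi[\q]$, $\q\ne\p$.

  Choose an inertia element $\gamma$ which induces a generator of $E^*$, and set
  $\sigma=\gamma^{Mp^r}$. Then $\sigma$ is trivial on all $\phi[\q]$, $\q\ne\p$,
  and semisimple on $V$. It acts on $V^0$ as a generator $\zeta$ of $(E^*)^M$, and
  trivially on a complement of $V^0$. Its eigenvalues on $V^0$ are
  $\zeta_i=\zeta^{Q^i}$, $0\le i<h$. We have
  \begin{equation}\label{e:indep}
    \prod_i\zeta_i^{n_i}\ne1\quad\text{for }0\ne(n_i)\in\{0,\pm1,\pm2\}^h,
  \end{equation}
  because $M\sum n_iQ^i$ is nonzero and of absolute value less than $Q^h-1$. In
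  particular $\kappa[\zeta]=E$, and $\sigma$ is not scalar on $V$. This proves the
  second assertion.

  \emph{Step 2: $G_\p$ is absolutely irreducible.} Suppose that $V'$ is a proper
  nonzero invariant subspace. Either $V^0\subseteq V'$ or $V^0\cap V'=0$. Let $V''$
  be $V/V'$ in the first case and $V'$ in the second, and let $\chi=\det V''$. Then
  $\chi^M$ is unramified at $\p$. At any other prime, $\phi$ acquires stable
  reduction over a tame extension of ramification index $M$, so $\chi^{M^2}$ is
  unramified there by \eqref{e:tate}. At $\infty$, the module $V$ is a quotient of
  the period lattice, so $\chi^M$ is trivial on the decomposition group. Therefore
  $\chi^{M^2}=1$.

  Take a prime $\el\nmid a_r\p$ of degree $O(\log d)$, and let
  $\alpha_1,\dots,\alpha_r$ be the roots of its Frobenius polynomial. Then $\p$
  divides $\prod_I(\prod_{i\in I}\alpha_i^{M^2}-1)\in A$, where $I$ runs over the
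  subsets of size $\dim V''$. This element is nonzero of degree $O(\log d)$, a
  contradiction.

  So the commutant of $G_\p$ is a field. It commutes with $\sigma$, hence preserves
  $V^0$ and embeds in $E$. It also commutes with a Frobenius element of the
  decomposition group at $\p$, which acts on $E$ by conjugation as $x\mapsto x^Q$.
  Thus it equals $\kappa$.

  \emph{Step 3: an algebra.} Set $\bar V=V\otimes\bar\kappa$. Let $\pi_i$ be the
  projection onto the $\zeta_i$-eigenspace of $\sigma$, which has rank $1$, and set
  $\pi_h=1-\sum_{i<h}\pi_i$. Let $\mathcal S\subseteq\End(\bar V)$ be the span of
  the $G_\p$-conjugates of $\pi_0,\dots,\pi_{h-1}$. By \eqref{e:indep}, the nonzero
  spaces $\pi_j\End(\bar V)\pi_i$ with $i\ne j$ are full eigenspaces for
  conjugation by $\sigma$. So if $X\in\mathcal S$ and $i<h$, then
  $\pi_jX\pi_i\in\mathcal S$ for $j\ne i$, while $\pi_iX\pi_i\in\bar\kappa\pi_i$.
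  Hence $\mathcal S\pi_i\subseteq\mathcal S$. Conjugating, we see that $\mathcal S$
  is closed under multiplication.

  The algebra $\mathcal S$ is normalized by the irreducible group $G_\p$. So its
  radical vanishes, it contains $1$, and $G_\p$ permutes the isotypic components
  of $\bar V$ under $\mathcal S$ transitively. Suppose that there is more than one
  component. The action on the components cuts out a Galois extension $K/F$ of
  degree at most $r!$, and some element of $\Gal(K/F)$ fixes no component. Since
  $\abs{\PSL_r(\FF_q)}>r!$, the image of $\Gal(F^{\mathrm{sep}}/K)$ in $G_T$ contains
  $\SL_r(\FF_q)$. So some element of $\Gal(K(\phi[T])/F)$ fixes no component and has
  nonzero trace on $\phi[T]$. Lemma \ref{l:cheb} with $\n=T\p$ yields a prime $\el$
  with $c_1\ne0$ and $\p\mid c_1$, and
  \[
    \deg\p\le\deg\el\ll\log(d\deg\p).
  \]
  This contradicts $\deg\p>\eta d$. Thus $\mathcal S$ is simple. As it contains an
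  element of rank $1$, we have $\mathcal S=\End(\bar V)$.

  \emph{Step 4: $a$ is full at $\p$.} Extend the elements of $E$ by zero on the
  fixed space of $\sigma$. Then $E\otimes\bar\kappa$ is spanned by
  $\pi_0,\dots,\pi_{h-1}$. By Step 3 there are $g_1,\dots,g_m\in G_\p$ with
  $m\le r^2$ and $\sum_jg_jEg_j^{-1}=\End(V)$. So the polynomial map
  \[
    \mu:E^m\to\End(V),\qquad(\xi_j)\mapsto\prod_jg_j(1+\xi_j)g_j^{-1},
  \]
  of degree at most $m$ from $\kappa^{hm}$ to $\kappa^{r^2}$ has surjective
  differential at $0$. Let $J$ be a nonzero $r^2\times r^2$ minor of its Jacobian
  matrix. It has $O(Q^{hm-1})$ zeros. Fixing the $hm-r^2$ coordinates which do not
  belong to this minor and using B\'ezout's theorem, we see that each fibre of
  $\mu$ has $O(Q^{hm-r^2})$ points with $J\ne0$.

  As $\langle\sigma\rangle\subseteq1+E$, at least $((Q^h-1)/M)^m$ points are mapped
  into $G_\p$. Hence $\abs{G_\p}\gg Q^{r^2}$. So $G_\p$ contains a normal subgroup
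  of $\SL_r(\kappa)$ of bounded index, and for large $Q$ this is $\SL_r(\kappa)$.

  \emph{Step 5: $a$ is full at $\p^2$.} Let $(j,u)=(r,0)$ if $p\nmid r$, and
  $(j,u)=(r-1,1)$ otherwise. The companion matrix of $X^r+TX^{r-1}+uX+(-1)^r$ lies
  in $\SL_r(A/T^2)$. By Lemma \ref{l:cheb} it is a Frobenius element at a prime
  $\el$ of degree $O(\log d)$. Consider the Frobenius polynomial of $\el$. Its
  discriminant and the element
  \[
    D=jc_jc_1'-c_1c_j',
  \]
  where the dash denotes $d/dT$, are nonzero modulo $T$. Both have degree
  $O(\log d)$, so neither is divisible by $\p$.

  Let $g\in G_{\p^2}$ be a Frobenius element at $\el$. Write $g=g_0g_1$, where
  $g_0$ and $g_1$ are the $p'$-part and the $p$-part of $g$. As $g$ has distinct
  eigenvalues modulo $\p$, we have $g_1\equiv1\pmod\p$. The matrix $g_0$ is a
  $p$-th power, hence so are the coefficients of its characteristic polynomial. If
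  $g_1$ were a scalar $w$, we would get $c_i'\equiv i(w'/w)c_i\pmod\p$ for all $i$,
  so $\p\mid D$. Therefore the additive group
  \[
    \mathfrak g=\{X\in M_r(\kappa):1+\p X\in G_{\p^2}\}
  \]
  contains a matrix $X$ which is not scalar.

  By Step 4, $\mathfrak g$ is stable under conjugation by $\SL_r(\kappa)$, so we may
  assume that $X_{21}\ne0$. Apply to $X$ the maps $Y\mapsto yYy^{-1}-Y$, first with
  $y=1+E_{12}$ and then with $y=1+E_{13}$. The result has the form
  $cE_{12}-X_{21}E_{13}$, so it is nilpotent of rank $1$. As $r\ge3$, all such
  matrices are conjugate under $\SL_r(\kappa)$, and they generate
  $\mathfrak{sl}_r(\kappa)$ additively. So $\mathfrak g\supseteq\mathfrak{sl}_r(\kappa)$.
  The commutator subgroup of $G_{\p^2}$ lies in $\SL_r(A/\p^2)$ and maps onto
  $\SL_r(\kappa)$. Hence $G_{\p^2}\ge\SL_r(A/\p^2)$.
\end{proof}
We can now prove Proposition \ref{p:large}. Suppose for the moment that $\el$ is a
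Tate prime, and note that $v_\el(a_r)^2<d^2<\abs\p$. If $\p\ne\el$, then $G_\p$ is
irreducible, since otherwise Lemma \ref{l:isogeny} gives $\abs\p\ll d+\deg\p$. The
same holds for $\q$. By Proposition \ref{p:tate}, $a$ is full at each of the levels
$\p^2$, $\q^2$, $\p\q$ which is prime to $\el$. If one of $\p$, $\q$ equals $\el$,
then Lemma \ref{l:stable} applies to it. If there is no Tate prime, then that lemma
applies to both.

So in all cases $a$ is full at $\p^2$ and $\q^2$, and we may assume that $\p\ne\q$
and that Lemma \ref{l:stable} applies to $\p$. The kernel of $G_{\p\q}\to G_\q$ is a
normal subgroup of $G_\p$ which contains a non-scalar element. Hence it contains
$\SL_r(A/\p)$. As the commutator subgroup of $G_{\p\q}$ maps onto $\SL_r(A/\q)$, the
tuple $a$ is full at $\p\q$.
\begin{remark}
  The outline of Lemma \ref{l:stable} is that of the proofs of the open image
  theorems. The use of the tori coming from inertia at $\p$ goes back to Serre, and
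  for Drinfeld modules to Pink and R\"utsche \cite{PR}. The character argument in
  Step 2 is as in \cite{PR,Zyw}. The use of Chebotarev's theorem in Step 3 is modelled
  on Serre's treatment of normalizers of Cartan subgroups \cite{Ser}. Devic and Pink
  \cite{DP} use Frobenius polynomials to pass from $\p$ to $\p^2$.

  Both \cite{PR} and \cite{DP} rely on the work of Larsen and Pink on finite subgroups
  of algebraic groups. Here the algebra of Step 3 and the count of Step 4 take its
  place. The classification of the finite simple groups enters our proof only through
  the bound from \cite{LPS} for the number of maximal subgroups.
\end{remark}

\begin{thebibliography}{99}
\bibitem{CD} A.~Castillo, R.~Dietmann, \emph{On Hilbert's irreducibility theorem},
  Acta Arith. 180 (2017).
\bibitem{Chen} C.-H.~Chen, \emph{Surjectivity of the adelic Galois representation
  associated to a Drinfeld module of prime rank}, arXiv:2111.04234.
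\bibitem{DP} A.~Devic, R.~Pink, \emph{Adelic openness for Drinfeld modules in special
  characteristic}, J. Number Theory 132 (2012).
\bibitem{Dri} V.~G.~Drinfeld, \emph{Elliptic modules}, Math. USSR Sb. 23 (1974).
\bibitem{FJ} M.~Fried, M.~Jarden, \emph{Field Arithmetic}, 3rd ed., Springer, 2008.
\bibitem{Gek} E.-U.~Gekeler, \emph{The Galois image of twisted Carlitz modules},
  J. Number Theory 163 (2016).
\bibitem{Grant} D.~Grant, \emph{A formula for the number of elliptic curves with
  exceptional primes}, Compositio Math. 122 (2000).
\bibitem{LPS} M.~W.~Liebeck, L.~Pyber, A.~Shalev, \emph{On a conjecture of
  G.~E.~Wall}, J. Algebra 317 (2007).
\bibitem{MR} B.~Mazur, L.~Roberts, \emph{Local Euler characteristics}, Invent. Math. 9
  (1970), with an appendix on a result of J.~Tate.
\bibitem{Mue} P.~M\"uller, \emph{A note on Galois groups of linearized polynomials},
  arXiv:2311.14953.
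\bibitem{Pap} M.~Papikian, \emph{Drinfeld Modules}, Graduate Texts in Math. 296,
  Springer, 2023.
\bibitem{PS} M.~Paredes, R.~Sasyk, \emph{Effective Hilbert's irreducibility theorem for
  global fields}, Israel J. Math. (2024), arXiv:2202.10420.
\bibitem{PR} R.~Pink, E.~R\"utsche, \emph{Adelic openness for Drinfeld modules in
  generic characteristic}, J. Number Theory 129 (2009).
\bibitem{Ray} A.~Ray, \emph{Adelic Galois representations are maximal for almost all
  Drinfeld modules}, arXiv:2611.01464.
\bibitem{Rib} K.~Ribet, \emph{Galois action on division points of abelian varieties with
  real multiplications}, Amer. J. Math. 98 (1976).
\bibitem{Ros} M.~Rosen, \emph{Number Theory in Function Fields}, Graduate Texts in Math.
  210, Springer, 2002.
\bibitem{Ser} J.-P.~Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de
  Chebotarev}, Publ. Math. IH\'ES 54 (1981).
\bibitem{Zyw} D.~Zywina, \emph{Drinfeld modules with maximal Galois action},
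  arXiv:2502.01030.
\end{thebibliography}
\end{document}
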